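\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
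\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\ab}{{\operatorname{ab}}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{Qn}{Question}

\begin{document}
\title{Griffiths groups and numbers of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a surface defined over an algebraically closed subfield $k$ of $\C$, and let $C$ be a complex curve of genus $g$ with simple Jacobian. We prove that Griffiths' Abel-Jacobi map vanishes on $\Griff(C\times S)$ as soon as $C$ has more than $g$ moduli over $k$. This bound does not depend on $S$, and curves on K3 surfaces attain it. It follows from a bound valid for all admissible normal functions, which also applies to regulators. When $C$ is a very general, sufficiently ample curve on a regular surface, we compute the image of the Abel-Jacobi map; every finite rank occurs.
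\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The product of a curve and a surface}\label{s1.1}
In \cite{kahn}, Kahn expresses the Griffiths group of the product of a curve $C$ and a surface $S$ as a quotient of the Albanese kernel of $S$ over the function field of $C$. He points out that no general picture of Griffiths groups is available, and asks when this one is not torsion. Over $\C$, the following is known.

\begin{itemize}
\item If $p_g(S)=0$, it is torsion provided $S$ satisfies Bloch's conjecture \cite[Cor. 2]{kahn}. (A proof of that conjecture is announced in \cite{oai}; we do not use it.)
\item If $p_g(S)>0$, it is not torsion when $C$ is a very general, sufficiently ample curve on $S$ \cite[Th. 2]{kahn}. This refines a theorem of Green, Griffiths and Paranjape \cite{ggp}.
\item If $S=C\times C$, the modified diagonal gives an element of infinite order for many curves; see \cite{ss} for recent results.
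\end{itemize}

In the other direction there are vanishing theorems for the Abel-Jacobi map, due to Green and Voisin \cite{green2}, Nori \cite{nori} and Green--M\"uller-Stach \cite{gm}. They concern very general complete intersections, and rest on the exactness of Koszul complexes specific to these families.

Our main result is a vanishing theorem for $C\times S$ which makes no assumption on $S$ and does not depend on how $C$ is presented: only the number of moduli matters.

Let us fix the invariant that we study. For a rational Hodge structure $H$ of negative weight, put
\[J(H)=\Ext^1_{\rm MHS}(\Q,H)=H_\C/(F^0+H).\]
In weight $-1$, let $H^\ab$ be the largest sub-Hodge structure of type $\{(0,-1),(-1,0)\}$. If $X$ is a smooth projective complex variety and $H=H^{2p-1}(X,\Q(p))$, Griffiths' Abel-Jacobi map is a homomorphism
\begin{equation}\label{eq1.1}
\Griff^p(X)\otimes\Q\to J(H/H^\ab).
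\end{equation}
We write $\AJ^p(X)$ for its image.

For $p=2$, a conjecture of Nori \cite{nori}, together with the generalised Hodge conjecture, predicts that \eqref{eq1.1} is injective. \emph{We do not prove this.} The upper bounds in our theorems are therefore statements on $\AJ^2$, and not on the Griffiths group itself.

\subsection{Main results}\label{s1.2}
Let $k\subset\C$ be algebraically closed. The \emph{number of moduli} $m_k(A)$ of a complex abelian variety $A$ is the transcendence degree over $k$ of the point defined by $A$, with any polarisation, in the moduli space.

\begin{Thm}\label{T1}
Let $S$ be a surface over $k$ and let $C$ be a complex curve of genus $g$.
\begin{enumerate}
\item[(i)] If $m_k(A)>\dim A$ for every simple factor $A$ of the Jacobian $J_C$, then $\AJ^2(C\times S)=0$.
\item[(ii)] This is optimal. For every $g\ge 3$ there are examples in which $S$ is a K3 surface, $J_C$ is simple, $m_k(J_C)=g$ and $\AJ^2(C\times S)\neq0$.
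\item[(iii)] Suppose that $J_C$ has Mumford-Tate group $GSp_{2g}$, that $m_k(J_C)=g$ and that $\AJ^2(C\times S)\ne0$. Then $J_C$ is a fibre of a Lagrangian fibration on a smooth projective variety of dimension $2g$ carrying a generically nondegenerate holomorphic $2$-form.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{C1}
Let $C$ be generic over $k$ among the curves of genus $g\ge2$, or the hyperelliptic curves of genus $g\ge2$, or the plane curves of degree $d\ge4$. Then $\AJ^2(C\times S)=0$ for every surface $S$ over $k$.
\end{Cor}

Indeed these curves have simple Jacobians, with respectively $3g-3$, $2g-1$ and $g+3d-9$ moduli.

Theorem \ref{T1} (i) comes from a general bound. Let $\bH$ be a variation of Hodge structure of negative weight on a smooth connected complex variety $U$ (see \S\ref{s1.5} for conventions). An admissible normal function $\nu$ with values in $\bH$ has a class in $H^1(U,\bH)$. Its \emph{support} is the smallest sub-local system $\bL\subset\bH$ from which this class comes; it is a subvariation (Lemma \ref{l3.1}).

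A \emph{constituent} of $\bL$ is a complex subvariation of $\bL_\C$ whose local system is irreducible. We say that a local system $\bW$ \emph{controls} a variation $\bV$ if every normal subgroup of $\pi_1(U)$ which acts on $\bW$ through a finite group does so on $\bV$. Finally, $m(\bV)$ denotes the generic rank of the period map of $\bV$.

\begin{Thm}\label{T2}
Suppose that the algebraic monodromy group of $\bH$ is connected. Let $\bW$ be a constituent of the support of $\nu$, with flat bundle $\sW$, and assume that $F^{-1}\sW\ne\sW$. Then
\[m(\bV)\le\rk\gr_F^{-1}\sW\]
for every variation $\bV$ controlled by $\bW$.
\end{Thm}

The connectedness hypothesis can always be achieved by a finite \'etale cover. Here are two further consequences.

\begin{Cor}\label{C2}
Under the hypothesis of Theorem \ref{T1} {\rm(i)}, the regulator
\[H^2_{\mathcal M}(C,\Q(2))\to H^1(C,\C/\Q(2))\]
is zero.
\end{Cor}

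For the very general curve of genus $\ge2$, this is a theorem of Collino \cite{collino}. Proposition \ref{p4.2} treats the motivic cohomology of $C\times Y$, for any variety $Y$ over $k$.

\begin{Cor}\label{C3}
Let $A$ be a complex abelian variety such that $\End(A)\otimes\Q$ contains a totally real field of degree $\dim A$. If $m_{\bar\Q}(A)>3$, then $\AJ^2(A^n)=0$ for all $n$.
\end{Cor}

Ample curves on a surface with $p_g>0$ lie on the other side of the bound of Theorem \ref{T1}. For them we get an exact answer. Given two complex surfaces $X$ and $S$, let $\Corr(X,S)$ be the space of algebraic classes in
\[H^2_\tr(X)\otimes H^2_\tr(S)\subset H^4(X\times S,\Q).\]

\begin{Thm}\label{T3}
Suppose that $b_1(X)=0$. Let $L$ be a very ample line bundle on $X$ and let $C\in|L|$ be very general. Then restriction to $C\times S$ induces an injection
\[\Corr(X,S)\to\AJ^2(C\times S).\]
It is bijective if $L$ is sufficiently ample, in a sense which depends only on $X$.
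\end{Thm}

For $X=S$, the image of the identity is Kahn's class, and injectivity is essentially his theorem. He also obtains a surjection from the endomorphisms of the transcendental motive of $S$ onto the Griffiths group over the function field of a pencil \cite[\S 11.2]{kahn}. The new point in Theorem \ref{T3} is that cycles defined over arbitrary extensions of the function field of $|L|$ contribute nothing more.

\begin{Cor}\label{C4}
Every integer $n\ge0$ is the dimension of $\AJ^2(C\times S)$ for some curve $C$ and some surface $S$.
\end{Cor}

Kahn asks whether his class can vanish for a smooth member of a Lefschetz pencil \cite[\S1.2]{kahn}. It can: see Proposition \ref{p7.1}. We leave the following open.

\begin{Qn}
Can $\AJ^2(C\times S)$ be infinite-dimensional when $J_C$ has Mumford-Tate group $GSp_{2g}$ and $2\le m_k(J_C)\le g$?
\end{Qn}

\subsection{Comments on the proofs}
By Griffiths transversality, the derivative of a normal function takes its values in $F^{-1}\sW$. We show that a closed form with values in an irreducible flat bundle is either generically surjective, or has its kernel tangent to a fibration along which the bundle has finite monodromy (Proposition \ref{p2.1}). This is a statement of Ax-Schanuel type. We give a direct proof, which adapts the differential method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{bcfn}. Ax-Schanuel theorems were applied to Lagrangian fibrations by Bakker \cite{bakker}.

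The closest earlier result is the formula of Gao and Zhang for the Betti rank of a normal function of weight $-1$ \cite{gz}. For a simple $\bH$ of level $>1$, it bounds the number of moduli by $h^{-1,0}(\bH)$. In the case of $C\times S$ this number is $g\,(p_g(S)+h^{1,1}_\tr(S))$, which grows with $S$ and usually exceeds $3g-3$. Working with one complex constituent at a time removes the dependence on $S$ and yields the optimal bound. It also makes the weight irrelevant.

Theorem \ref{T3} is proven by the infinitesimal method of Green, Voisin and Nori, followed by a trace argument as in \cite{gm}.

\subsection{Contents of this paper}
Section \ref{s2} contains the result on flat bundles, and Theorem \ref{T2} is deduced from it in Section \ref{s3}. Section \ref{s4} proves Theorem \ref{T1} (i) and Corollaries \ref{C2} and \ref{C3}. Sections \ref{s5} and \ref{s6} prove Theorem \ref{T3} and Corollary \ref{C4}. Section \ref{s7} completes the proof of Theorem \ref{T1} and answers Kahn's question.

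\subsection{Notation}\label{s1.5}
Curves and surfaces are smooth, projective and connected, unless otherwise specified. Cycles and cohomology have rational coefficients. For a surface $S$, $H^2_\tr(S)$ is the orthogonal complement of the N\'eron-Severi group. Every nonzero sub-Hodge structure or quotient of $H^2_\tr(S)$ has $h^{2,0}>0$. A point is \emph{very general} if it avoids the images of countably many proper closed analytic subsets of the universal cover.

A \emph{variation} is a polarisable variation of pure rational Hodge structure admitting an invariant lattice. Flat bundles carry their algebraic structure with regular singularities \cite{eqdiff}. An \emph{admissible normal function} with values in $\bH$ is an extension
\begin{equation}\label{eq1.2}
0\to\bH\to\bE\to\Q\to0
\end{equation}
of admissible variations of mixed Hodge structure. Families of homologically trivial cycles, and of higher Chow cycles, define such extensions \cite{mhm,saito}. We use the following facts.

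\begin{enumerate}
\item[(H1)] The local system of a variation is semi-simple, and the neutral component of its algebraic monodromy group is semi-simple. Its complexification is a direct sum of constituents, and each constituent is a direct summand as a complex variation (\cite[4.2]{hodge2}, \cite[1.12, 1.13]{finitude}).
\item[(H2)] The flat global sections of an admissible variation of mixed Hodge structure form a constant subvariation \cite{sz}. In particular, a variation with finite monodromy has a locally constant period map.
\item[(H3)] The Hodge filtration of an admissible variation is algebraic, since it extends to the canonical extension \cite{sz,mhm}.
\end{enumerate}

\part{Bounding the number of moduli}

\section{Closed forms with values in a flat bundle}\label{s2}

Let $U$ be a smooth connected complex variety. A \emph{fibration} of $U$ is a smooth morphism $f:U^\circ\to Q$, defined on a dense open subset, which is topologically locally trivial with connected fibres. Any dominant rational map with irreducible general fibre restricts to a fibration. The image of the fundamental group of a fibre is normal in $\pi_1(U^\circ)$, hence also in its quotient $\pi_1(U)$.

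\begin{prop}\label{p2.1}
Let $0\to\sW\to\sE\to\sO_U\to0$ be a nonsplit extension of flat bundles. Assume that $\sW$ is irreducible, with connected algebraic monodromy group. Let $e$ be an algebraic section of $\sE$ lifting $1$, and put
\[\phi=\nabla e:T_U\to\sW.\]
If $\phi$ is not generically surjective, there is a fibration $f$ of $U$ such that
\begin{enumerate}
\item[(a)] $\Ker\phi\subset\Ker df$ at the generic point;
\item[(b)] $\sW$ has finite monodromy on the fibres of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Shrinking $U$ does not change the monodromy groups, so we may assume that $\phi$ has constant rank.

\emph{Step 1: the monodromy torsor.} Let $W\subset E$ be the fibres of $\sW\subset\sE$ at a base point, and let $G\subset W\rtimes GL(W)$ be the algebraic monodromy group of $\sE$. The intersection $G\cap W$ is a $G$-stable linear subspace of $W$. If it were $0$, then $G$ would act faithfully and irreducibly on $W$. It would thus be reductive, and the extension would split. Hence $W\subset G$, and $G$ is connected.

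Let $\pi:P\to U$ be the $G$-torsor of frames of $\sE$ generated by parallel transport. It is algebraic because $\sE$ has regular singularities, and it is irreducible. On $P$, the bundle $\pi^*\sE$ is identified with $E\otimes\sO_P$. Its connection becomes $d+\Omega$, where $\Omega$ is an algebraic $1$-form with values in $\fg=\operatorname{Lie}G$, and
\begin{equation}\label{eq2.1}
d\Omega(v,v')=-[\Omega(v),\Omega(v')].
\end{equation}
The section $e$ becomes a morphism $\sigma:P\to E$, and
\begin{equation}\label{eq2.2}
\pi^*\phi=d\sigma+\Omega\cdot\sigma.
\end{equation}

\emph{Step 2: the fibration.} Put $\sF=\Ker\Omega\cap\Ker d\sigma$. By \eqref{eq2.2}, this is the horizontal lift of $\Ker\phi$; in particular it is $G$-invariant. Let $R\subset\C(P)$ be the field of rational functions killed by $\sF$. It is algebraically closed in $\C(P)$, so it defines a dominant rational map $h$ on $P$ with irreducible general fibre. Let $\sK=\Ker dh$. We have $\sF\subset\sK$. Since the coordinates of $\sigma$ belong to $R$, we also have
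\begin{equation}\label{eq2.3}
d\sigma(\sK)=0.
\end{equation}

The field $R$ is $G$-stable, so $\sK$ is $G$-invariant. Therefore $d\pi(\sK_p)$ only depends on $\pi(p)$, for general $p$. This defines a distribution $\sD\supset\Ker\phi$ on an open subset of $U$. If $P'$ is a general fibre of $h$, the closure of $\pi(P')$ is tangent to $\sD$ and has dimension $\rk\sD$. Thus $\sD$ is a foliation with algebraic leaves, hence is the relative tangent bundle of a fibration $f$. Condition (a) holds, and $P'$ dominates a fibre $Y$ of $f$.

\emph{Step 3: the monodromy of the fibres.} Let $v$ be a local holomorphic section of $\sF$. By \eqref{eq2.1} and Cartan's formula, the Lie derivative of $\Omega$ along $v$ is zero. The flow of $v$ therefore preserves $\Omega$, and it also preserves $h$. So the rational map
\[p\mapsto\Omega(\sK_p),\]
from $P$ to a Grassmannian of $\fg$, is constant along $\sF$. Its coordinates thus belong to $R$, and it takes a constant value $\fh$ on $P'$.

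Replace $P'$ by a smooth dense open subset which maps into $Y$ and on which $\Omega:T_{P'}\to\fh$ is everywhere surjective. Then \eqref{eq2.1} shows that $\fh$ is a Lie subalgebra. Parallel transport for $d+\Omega$ along paths of $P'$ lies in the connected Lie subgroup of $G$ with Lie algebra $\fh$. Let $\bar\fh$ be the Lie algebra of its Zariski closure. By Chevalley's theorem \cite[Cor. 7.9]{borel}, $[\bar\fh,\bar\fh]=[\fh,\fh]$.

Let $N$ be the neutral component of the Zariski closure of the image of $\pi_1(Y)$ in $G$, and let $\fn$ be its Lie algebra. The group $N$ is normal in $G$. Since $P'\to Y$ is dominant, the image of $\pi_1(P')$ has finite index in $\pi_1(Y)$. Hence $\fn\subset\bar\fh$, and
\begin{equation}\label{eq2.4}
[\fn,\fn]\subset\fh.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $N$ acts nontrivially on $W$. View $W$ as an ideal of $\fg$. Then $[\fn,W]$ is a nonzero $G$-submodule of $W$, so it equals $W$. As $\fn$ is an ideal, we get $W\subset\fn$, and then, by \eqref{eq2.4},
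\[W=[\fn,W]\subset[\fn,\fn]\subset\fh.\]
Let $p\in P'$ and $w\in W$, and choose $v\in\sK_p$ with $\Omega(v)=w$. Since $\sigma(p)$ lifts $1$, we have $w\cdot\sigma(p)=w$. Now \eqref{eq2.2} and \eqref{eq2.3} give $\pi^*\phi(v)=w$. So $\phi$ is surjective at $\pi(p)$, contrary to the hypothesis. Therefore $N$ acts trivially on $W$, which is (b).
\end{proof}

\section{Normal functions}\label{s3}

Let $\nu$ be an admissible normal function \eqref{eq1.2}, with class $c\in H^1(U,\bH)$.

\begin{lemma}\label{l3.1}
a) There is a smallest sub-local system $\bL\subset\bH$ such that $c$ comes from $H^1(U,\bL)$, and it is a subvariation.\\
b) If $\bW$ is a constituent of $\bL$ and $a$ is a flat projector of $\bH_\C$ onto $\bW$, then $a_*c\ne0$.\\
c) If $H^0(U,\bH)=0$, then $\nu(u)\in J(\bL_u)$ for all $u\in U$.
\end{lemma}

\begin{proof}
Let $I$ be the space of flat endomorphisms $a$ of $\bH$ such that $a_*c=0$. It is the image of the restriction map
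\[\Hom_{\pi_1(U)}(\bE,\bH)\to\End_{\pi_1(U)}(\bH),\]
so it is a sub-Hodge structure by (H2). Let $\bL$ be the kernel of the morphism of variations $\bH\to I^\vee\otimes\bH$. This morphism kills $c$, and $\bH/\bL\to I^\vee\otimes\bH$ is split injective. Hence $c$ vanishes in $H^1(U,\bH/\bL)$, that is, it comes from $\bL$. If $c$ comes from $\bL'$, a flat projector with kernel $\bL'$ belongs to $I$, so $\bL\subset\bL'$. This proves a).

In b), if $a_*c=0$ then $a\in I\otimes\C$. So $a$ kills $\bL_\C$, which is absurd.

In c), the local system $\bE/\bL$ is a split extension of $\Q$ by $\bH/\bL$, and $\bH/\bL$ has no invariants. The flat sections of $\bE/\bL$ therefore map isomorphically onto $\Q$. By (H2), they split $\bE/\bL$ as a variation of mixed Hodge structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose a projection $\bH_\C\to\bW$ of complex variations, and push out \eqref{eq1.2} along it. We obtain an extension of filtered flat bundles
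\[0\to\sW\to\sE\to\sO_U\to0\]
which satisfies Griffiths transversality. It is nonsplit as an extension of flat bundles by Lemma \ref{l3.1} b), and its filtration is algebraic by (H3).

Let $U'\to U$ be the variety of vectors of $F^0\sE$ which lift $1$. It is a torsor under $F^0\sW$, so $\pi_1(U')=\pi_1(U)$. The pull-back of $\sE$ to $U'$ has a tautological section $e$. By transversality, $\phi=\nabla e$ takes its values in $F^{-1}\sW\ne\sW$. Proposition \ref{p2.1} thus provides a fibration $f$ of $U'$. Since $\bW$ controls $\bV$, the latter has finite monodromy on the fibres of $f$. By (H2), the differential of its period map vanishes on $\Ker\phi$ at a general point of $U'$.

On vectors tangent to the fibres of $U'\to U$, the map $\phi$ is the inclusion of $F^0\sW$. Hence $\Ker\phi$ projects injectively to $T_U$. Its dimension is at least
\[\dim U+\rk F^0\sW-\rk F^{-1}\sW=\dim U-\rk\gr_F^{-1}\sW,\]
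and the theorem follows.
\end{proof}

\section{Applications to cycles}\label{s4}

\subsection{Products with a curve}

\begin{lemma}\label{l4.1}
Let $\bV$ be a variation one of whose fibres is a simple Hodge structure. Then every irreducible sub-local system of $\bV_\C$ controls $\bV$.
\end{lemma}

\begin{proof}
By (H1) and (H2), $\End_{\pi_1(U)}(\bV)$ is a semi-simple algebra on which the Deligne torus acts by algebra automorphisms. This torus is connected, so it fixes the central idempotents. These are then endomorphisms of a simple Hodge structure, hence are $0$ or $1$. So $\bV$ is isotypic as a rational local system. The irreducible sub-local systems of $\bV_\C$ are therefore conjugate under the automorphisms of $\C$, and all have the same kernel in $\pi_1(U)$.
\end{proof}

\begin{prop}\label{p4.2}
Let $C$ be a complex curve, and let $A$ be a simple factor of $J_C$ with $m_k(A)>\dim A$. Let $Y$ be a smooth projective $k$-variety, and let
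\[z\in H^i_{\mathcal M}(C\times Y_\C,\Q(p)),\qquad i\le 2p,\]
be homologically trivial. Put $H=H^1(A)\otimes H^{i-2}(Y_\C)(p)$. Then the component in $J(H)$ of the Abel-Jacobi invariant of $z$ belongs to $J(H^\ab)$ if $i=2p$, and is $0$ if $i<2p$.
\end{prop}

\begin{proof}
The curve $C$, the decomposition of $J_C$ up to isogeny and the class $z$ are defined over a finitely generated extension $K\subset\C$ of $k$. Spread them over a smooth $k$-variety with function field $K$, and let $U$ be its complexification. The inclusion $K\subset\C$ gives a point $u\in U$ at which we recover the original data.

Let $\bV$ be the variation with fibre $H^1(A)$ at $u$. We have $m(\bV)=m_k(A)$. After a finite \'etale cover, we may assume that its algebraic monodromy group is connected. Since $m(\bV)>0$, Lemma \ref{l4.1} and (H2) show that $H^0(U,\bV)=0$. The class $z$ gives an admissible normal function $\nu$ with values in
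\[\bH=\bV\otimes H^{i-2}(Y_\C)(p).\]
Let $\bL$ be its support. By Lemma \ref{l3.1} c), $\nu(u)\in J(\bL_u)$.

As a complex variation, $\bH_\C$ is a direct sum of copies of $\bV_\C$ with shifted Hodge types. A constituent $\bW$ of $\bL$ embeds into one of these copies. It therefore controls $\bV$ by Lemma \ref{l4.1}, and
\[\rk\gr_F^{-1}\sW\le\dim A<m(\bV).\]
By Theorem \ref{T2}, $F^{-1}\sW=\sW$. This holds for all constituents, so every Hodge type $(a,b)$ of $\bL$ has $a\ge-1$, and then $b\ge-1$ by symmetry.

The weight of $\bL$ is $i-1-2p$. If it is $-1$, we get $\bL_u\subset H^\ab$. If it is $\le-3$, we get $\bL=0$. If it is $-2$, then $\bL$ is of type $(-1,-1)$ and has finite monodromy. By connectedness it is constant, hence $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} {\rm(i)} and Corollary \ref{C2}]
The K\"unneth components $H^0(C)\otimes H^3(S)$ and $H^2(C)\otimes H^1(S)$ have level $\le1$. So Theorem \ref{T1} (i) is the case $Y=S$, $i=4$, $p=2$ of Proposition \ref{p4.2}. Corollary \ref{C2} is the case where $Y$ is a point and $i=p=2$.
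\end{proof}

\subsection{Real multiplication}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $F$ be the totally real field. Spread $A$, the action of $F$ and a homologically trivial cycle of codimension $2$ on $A^n$ as above, with $k=\bar\Q$. We get a variation $\bV$ with $m(\bV)>3$, whose algebraic monodromy group $G\ne1$ may be assumed connected. We also get a normal function with values in a direct summand $\bH$ of a sum of copies of $\bV^{\otimes3}(2)$.

Write $\bV_\C=\bigoplus_{\tau:F\to\C}\bV_\tau$. Each $\bV_\tau$ has Hodge numbers $(1,1)$. The $\bV_\tau$ are conjugate, so a nontrivial $\Q$-subgroup of $G$ acts nontrivially on all of them. Since $G$ is semi-simple, all simple factors of $G_\C$ are of type $A_1$, and each $\bV_\tau$ is the standard representation of one of them.

This has two consequences. First, $-1\in G$, so $H^0(U,\bH)=0$. Second, a nontrivial connected normal $\Q$-subgroup of $G$ contains all the simple factors, so equals $G$. Hence every constituent of $\bH$ controls $\bV$.

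A constituent $\bW$ of $\bH$ embeds into some $\bV_\tau\otimes\bV_{\tau'}\otimes\bV_{\tau''}(2)$, so $\rk\gr_F^{-1}\sW\le3$. By Theorem \ref{T2}, the support of the normal function is of type $\{(0,-1),(-1,0)\}$. We conclude by Lemma \ref{l3.1} c).
\end{proof}

\part{Curves on surfaces}

\section{Two-forms on the universal curve}\label{s5}

Let $X$ be a complex surface with $b_1(X)=0$, and let $L$ be very ample. Put $W=H^0(X,L)$ and $M=\Ker(W\otimes\sO_X\to L)$. Let $B\subset W$ be the open set of sections defining smooth curves, and let $U\to B$ be \'etale with $U$ connected. We write
\[U\xleftarrow{\ \pi\ }\sC\xrightarrow{\ q\ }X\]
for the universal curve. It is \'etale over the total space of $M$, whence an exact sequence
\begin{equation}\label{eq5.1}
0\to q^*\Omega^1_X\to\Omega^1_\sC\to q^*M^\vee\to0.
\end{equation}

Recall that, on a smooth variety, $F^2H^2$ is the space of $2$-forms with logarithmic poles at infinity, and that these forms are closed \cite[3.2]{hodge2}.

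\begin{lemma}\label{l5.1}
The map $q^*:H^2_\tr(X)\to H^2(\sC)/\pi^*H^2(U)$ is injective.
\end{lemma}

\begin{proof}
Otherwise its kernel, which is a sub-Hodge structure, would contain a nonzero holomorphic form $\alpha$ after complexification. By strictness, $q^*\alpha$ would be the pull-back of a logarithmic form on $U$. But $q$ is a submersion and $\alpha$ is generically nondegenerate. So the contraction of $q^*\alpha$ with a general vector tangent to a fibre of $\pi$ is nonzero, a contradiction.
\end{proof}

For a vector bundle $E$ on $X$, let $K_{a,b}(E)$ be the homology of the Koszul complex
\[{\textstyle\bigwedge^{a+1}}W\otimes H^0(E\otimes L^{b-1})\to{\textstyle\bigwedge^a}W\otimes H^0(E\otimes L^b)\to{\textstyle\bigwedge^{a-1}}W\otimes H^0(E\otimes L^{b+1}).\]
By a theorem of Green \cite{green1}, for fixed $E$ and $a$, it vanishes for all $b\ge2$ when $L$ is sufficiently ample. In Theorem \ref{T3}, \emph{sufficiently ample} means that:
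\begin{itemize}
\item $K_{0,2}(\Omega^1_X)$, $K_{0,2}(K_X)$, $K_{0,3}(K_X)$ and $K_{1,2}(K_X)$ vanish;
\item $H^1(L)$, $H^2(L)$ and $H^1(\Omega^1_X\otimes L)$ vanish;
\item $\dim W\ge5$ and $L^2>K_X\cdot L$.
\end{itemize}

\begin{lemma}\label{l5.2}
Let $L$ be sufficiently ample. For every fibre $C$ of $\pi$, the map
\[(q^*,\pi^*):H^0(X,K_X)\oplus{\textstyle\bigwedge^2}W^\vee\to H^0(C,\Omega^2_\sC|_C)\]
is bijective.
\end{lemma}

\begin{proof}
By \eqref{eq5.1}, $\Omega^2_\sC|_C$ has a filtration whose graded pieces are the restrictions of $K_X$, $\Omega^1_X\otimes M^\vee$ and $\bigwedge^2M^\vee$. We compute their sections, using Serre duality throughout.

First, $H^0(K_X)\to H^0(K_X|_C)$ is bijective, because $H^1(L)=H^2(L)=0$.

Next, use the exact sequence $0\to L^{-1}\to W^\vee\otimes\sO_X\to M^\vee\to0$. Since $H^0(\Omega^1_X)=H^1(\Omega^1_X\otimes L^{-1})=0$, it gives
\[H^0(\Omega^1_X\otimes M^\vee)=0,\qquad H^1(\Omega^1_X\otimes M^\vee\otimes L^{-1})=K_{0,2}(\Omega^1_X)^\vee=0.\]
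Hence $\Omega^1_X\otimes M^\vee$ has no nonzero section on $C$.

Finally, use the resolution
\[0\to L^{-2}\to W^\vee\otimes L^{-1}\to{\textstyle\bigwedge^2}W^\vee\otimes\sO_X\to{\textstyle\bigwedge^2}M^\vee\to0\]
and Kodaira vanishing. The map $\bigwedge^2W^\vee\to H^0(\bigwedge^2M^\vee)$ is injective, with cokernel $K_{0,2}(K_X)^\vee=0$. The groups $H^0$ and $H^1$ of $\bigwedge^2M^\vee\otimes L^{-1}$ are dual to $K_{0,3}(K_X)$ and $K_{1,2}(K_X)$, so they vanish. Hence $\bigwedge^2W^\vee\to H^0(C,\bigwedge^2M^\vee|_C)$ is bijective.
\end{proof}

\begin{prop}\label{p5.3}
If $L$ is sufficiently ample, the mixed Hodge structure
\[H^2(\sC)/\bigl(q^*H^2_\tr(X)+\pi^*H^2(U)\bigr)\]
has $F^2=0$.
\end{prop}

\begin{proof}
Let $\omega$ be a closed algebraic $2$-form on $\sC$, and let $(\alpha_i)$ be a basis of $H^0(K_X)$. By Lemma \ref{l5.2} and base change,
\[\omega=\sum a_i\,q^*\alpha_i+\pi^*\beta\]
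for functions $a_i$ and a $2$-form $\beta$ on $U$. It suffices to show that $d\beta=0$ and $da_i=0$. We work along a fibre $C$, with the equation
\[\sum da_i\wedge q^*\alpha_i+\pi^*d\beta=0.\]

Projecting to $\bigwedge^3M^\vee$, we find that $d\beta\in\bigwedge^3W^\vee$ vanishes on the hyperplane $M_x\subset W$ for every $x\in C$. So it is divisible by the equation of $M_x$. These equations span a space of dimension $\dim W-1\ge4$, hence $d\beta=0$.

It follows that $\sum da_i\otimes\alpha_i|_C$ vanishes in $M^\vee\otimes K_X|_C$. It is thus a section of the line bundle $L^{-1}\otimes K_X|_C$, which has negative degree, so it is zero. The $\alpha_i|_C$ are linearly independent, hence $da_i=0$ for all $i$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

If the curves of $|L|$ are rational, then $p_g(X)=0$ and both sides vanish. We exclude this case. Let $\bV=R^1\pi_*\Q$. As $b_1(X)=0$, this is the local system of vanishing cycles, and its monodromy is Zariski dense in the symplectic group \cite[Th. 5.10]{weil1}. This remains true on any $U$ as in Section \ref{s5}. Put $T=H^2_\tr(S)$ and $\bH=\bV\otimes T(2)$.

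Let $\sZ\in CH^2(\sC\times S)$ be homologically trivial on the fibres over $U$. It defines a normal function $\nu_\sZ$ with values in $\bH$, and a morphism of mixed Hodge structures $\sZ^*:T\to H^2(\sC)$. The class of $\nu_\sZ$ is the corresponding Leray component of the class of $\sZ$ \cite[\S8.2]{voisin}. Thus
\begin{equation}\label{eq6.1}
\text{the class of $\nu_\sZ$ is zero}\iff\sZ^*T\subset\pi^*H^2(U),
\end{equation}
and in this case $\nu_\sZ=0$ by Lemma \ref{l3.1} c).

\subsection{Injectivity}
Take $U=B$.

\begin{lemma}\label{l6.1}
Let $u\in B$ be very general. Then $\bH_u^\ab=0$. Moreover, given countably many normal functions $\nu$ with values in $\bH$ and nonzero class, we have $\nu(u)\ne0$ for all of them.
\end{lemma}

\begin{proof}
On the universal cover of $B$, the locus where a given flat rational section lies in a given step of the Hodge filtration is analytic. So, for $u$ very general, a rational vector which lies in this step at $u$ does so everywhere.

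The rational vectors of $F^{-1}\bH_u$ therefore form a monodromy invariant subspace. Since $\bV$ is absolutely irreducible, this subspace is $\bV_u\otimes T'(2)$ for some $T'\subset T$. Then $T'\subset F^1T_\C$, so $T'$ consists of Hodge classes and is $0$. Hence $\bH_u^\ab=0$.

If $\nu(u)=0$, there is a rational lift of $1$ in $F^0\bE_u$. It is unique because $\bH$ has weight $-1$, and it lies in $F^0$ everywhere. So it is monodromy invariant, and the class of $\nu$ vanishes.
\end{proof}

Let $\Gamma\in CH^2(X\times S)$ have its class in $\Corr(X,S)$. As $H^2_\tr(X)$ restricts to $0$ on curves, $q^*\Gamma$ is homologically trivial on the fibres. By \eqref{eq6.1}, $\nu_{q^*\Gamma}$ only depends on the class of $\Gamma$. By \eqref{eq6.1} and Lemma \ref{l5.1}, it has nonzero class if $\Gamma$ has. Lemma \ref{l6.1} now gives injectivity.

\subsection{Surjectivity}
Let $L$ be sufficiently ample. Choose a countable algebraically closed field of definition $k$ for $X$, $L$ and $S$. We may assume that $C$ is given by a point of $B$ which is generic over $k$.

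Let $z$ be a homologically trivial $1$-cycle on $C\times S$. Up to algebraic equivalence, it is defined over a finite extension of $k(B)$. It is therefore a fibre of a cycle $\sZ$ as above, where $U$ is a finite \'etale cover, of degree $n$ say, of an open subset $B'\subset B$.

A morphism from $T$ to a mixed Hodge structure with $F^2=0$ is zero. By Proposition \ref{p5.3} and Lemma \ref{l5.1}, there is thus a unique linear map $\gamma:T\to H^2_\tr(X)$ such that
\[\sZ^*\equiv q^*\gamma\pmod{\pi^*H^2(U)}.\]

Push $\frac1n\sZ$ forward to the family over $B'$, which is open in the product of $S$ with the total space of $M$. By localisation and homotopy invariance of Chow groups, the result is $q^*\Gamma$ for some $\Gamma\in CH^2(X\times S)$. On $T$, we have
\[q^*\Gamma^*\equiv q^*\gamma\pmod{\pi^*H^2(B')}.\]
Since $\Gamma^*T\subset H^2_\tr(X)$, Lemma \ref{l5.1} gives $\Gamma^*|_T=\gamma$. The projectors onto $H^2_\tr(X)$ and $H^2_\tr(S)$ are algebraic, so we may arrange that the class of $\Gamma$ lies in $\Corr(X,S)$. Applying \eqref{eq6.1} to $\sZ-q^*\Gamma$, we get $\nu_\sZ=\nu_{q^*\Gamma}$.

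The complement of $H^1(C)\otimes T$ in $H^3(C\times S)$ has level $\le1$. So $z$ and $\Gamma|_{C\times S}$ have the same image in $\AJ^2(C\times S)$.\qed

\subsection{Proof of Corollary \ref{C4}}
The case $n=0$ follows from Corollary \ref{C1}. Let $S$ be a very general polarised K3 surface, so that the Hodge endomorphisms of $T$ are scalars. For $n=1$, apply Theorem \ref{T3} with $X=S$.

For $n\ge2$, let $X'\subset S^n$ be a smooth threefold cut out by very ample divisors, and let $X$ be a very general hyperplane section of $X'$. Then $b_1(X)=0$ and $H^2(X)=H^2(S)^{\oplus n}\oplus N$, where $N$ is the vanishing cohomology.

As in Lemma \ref{l6.1}, a morphism of Hodge structures $T\to N$ remains one when $X$ moves. The images of $T^{2,0}$ under all these morphisms span a monodromy invariant subspace of $N^{2,0}$. Since $N$ is absolutely irreducible \cite[Cor. 5.5]{weil1}, this subspace is zero, and so are the morphisms. Hence $\Corr(X,S)$ has dimension $n$, with a basis given by the $n$ projections $X\to S$. Theorem \ref{T3} applies.\qed

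\section{Extremal cases}\label{s7}

\subsection{Proof of Theorem \ref{T1} (ii)}
Let $(S,L)$ be a general primitively polarised K3 surface of genus $g\ge3$, and let $k$ be a countable algebraically closed field of definition. Then $L$ is very ample, and $|L|$ contains an irreducible rational curve $C_0$ with $g$ nodes \cite{chen}.

The tangent space to $|L|$ at $C_0$ is $H^0(\omega_{C_0})$. The differential of the map to the smoothing parameters of the nodes is evaluation at the nodes. It is injective, because a section of $\omega_{C_0}$ vanishing at all nodes gives a regular form on the normalisation $\mathbf P^1$. So the image of $|L|$ in the moduli space of stable curves has dimension $g$.

Let $C\in|L|$ be very general. By the Torelli theorem, $m_k(J_C)=g$. The Jacobian is simple because the monodromy is Zariski dense in $Sp_{2g}$. Finally $\AJ^2(C\times S)\ne0$, by the injectivity in Theorem \ref{T3} for $X=S$.\qed

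\subsection{Proof of Theorem \ref{T1} (iii)}
The curve $C$ is defined over an algebraically closed field of transcendence degree $g$ over $k$. Up to algebraic equivalence, so is any cycle on $C\times S$. Spreading out a cycle with nonzero invariant, we get a family of curves $\pi:\sC\to U$ with $\dim U=g$ and generically finite period map, together with a cycle $\sZ$ on $\sC\times S$.

The connected algebraic monodromy group of $\bV=R^1\pi_*\Q$ is nontrivial, and is normal in the derived Mumford-Tate group \cite{andre}. So it is $Sp_{2g}$, and \eqref{eq6.1} holds for this family too. Since $\nu_\sZ\ne0$, there is $\alpha\in H^0(K_S)$ such that the class of $\omega=\sZ^*\alpha$ does not lie in $\pi^*H^2(U,\C)$. The form $\omega$ is holomorphic on a smooth compactification of $\sC$, because $\sZ$ extends.

Let $\phi:T_U\to F^1\sV$ be the component of $\omega$ in $\Omega^1_U\otimes\pi_*\Omega^1_{\sC/U}$. It is a closed form with values in $\sV$, and it represents the nonzero image of $\omega$ in $H^1(U,\bV_\C)$. Apply Proposition \ref{p2.1} to $\sE=\sV\oplus\sO_Ue$ with $\nabla e=\phi$. The period map is locally constant on the fibres of the resulting fibration, so these fibres are points. Hence $\phi$ is generically an isomorphism onto $F^1\sV$.

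The form $\sum_{i=1}^g\operatorname{pr}_i^*\omega$ on the $g$-fold fibre product of $\sC$ is symmetric. It descends to a holomorphic form on any smooth projective model of the relative symmetric power, which is birational to $\Pic^g(\sC/U)$. This form vanishes on the fibres. The pairing that it induces between $T_U$ and the tangent space to the fibres is given by $\phi$. So it is generically nondegenerate, with Lagrangian fibres.\qed

\subsection{A question of Kahn}
Let $\psi:C\to S$ be a smooth hyperplane section. Kahn's class $\psi_\#$ is the component $h_1(C)\to t_2(S)$ of $\psi_*$, in covariant motives modulo algebraic equivalence. Here $t_2(S)$ is the transcendental part of $h_2(S)$, and the group of such morphisms is $\Griff^2(C\times S)\otimes\Q$ \cite[\S8]{kahn}. For an abelian surface we use the Chow-K\"unneth decomposition of \cite{dm}.

\begin{prop}\label{p7.1}
Let $S$ be the Jacobian of a curve of genus $2$, and let $\iota:\Theta\to S$ be a symmetric theta divisor. For $n\ge2$, the curve $C=[n]^{-1}\Theta$ is a smooth member of a Lefschetz pencil of hyperplane sections, and $\psi_\#=0$ in $\Griff^2(C\times S)\otimes\Q$.
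\end{prop}

\begin{proof}
The curve $C$ is smooth and belongs to the very ample system $|n^2\Theta|$. A general pencil containing it is a Lefschetz pencil.

Let $p:C\to\Theta$ be the covering, whose group is $S[n]$. Translations act trivially on the motive of $S$ modulo algebraic equivalence. Averaging over $S[n]$, we get
\[\psi_*=n^{-4}\,\psi_*p^*p_*=n^{-4}\,[n]^*\iota_*p_*.\]
Here $p_*$ maps $h_1(C)$ to $h_1(\Theta)$, and $[n]^*$ acts by a scalar on each $h_i(S)$. So it suffices to show that the component $h_1(\Theta)\to h_2(S)$ of $\iota_*$ is zero. This component commutes with $[-1]$, which acts as $-1$ on its source and as $+1$ on its target.
\end{proof}

\end{document}
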